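\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\pn}{{\otimes n}}
\newcommand{\hQ}{\widehat{Q}^n}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Perr}{P_{\mathrm{err}}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}
\title{Covert Communication over Noisy Channels:\\ The Secret Key to Within a Constant Number of Bits}
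\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much secret key is needed to communicate reliably over a discrete memoryless channel while remaining covert, in relative entropy, to a warden. The optimal key length was previously known to first order only. For binary-input channels with non-degenerate log-likelihood ratios, we determine the region of achievable message and key lengths to within a constant number of bits, for fixed or polynomially vanishing error probability and divergence. The second-order term of the key length is of order $n^{1/4}\sqrt{\log n}$, where $n$ is the blocklength. In particular, when the receiver and the warden have equally good channels, a key is necessary and this is its exact order. We also obtain the second-order key length under maximal error probability, which Tahmasbi and Bloch left open, extend it to larger input alphabets, and show that private randomness does not reduce the second-order key length at full throughput when the warden's channel has full support. The main step is a converse in which the divergence due to the weight of the codewords and the divergence due to their small number add up.
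\end{abstract}

\section{Introduction}

Users who wish to hide a transmission from a warden spend two resources, channel uses and secret key. The first obeys the square root law of Bash \emph{et al.}~\cite{Bash}: $n$ channel uses carry on the order of $\sqrt n$ covert bits. Che \emph{et al.}~\cite{Che} showed that binary symmetric channels need no key if the warden is noisy enough. For discrete memoryless channels (DMCs), the optimal constant in the square root law was found by Wang \emph{et al.}~\cite{WWZ} and by Bloch~\cite{Bloch}, who also quantified the key. Let $D_P$ and $D_Q$ be the divergences created by one non-innocent symbol at the receiver and at the warden. By~\cite[Theorem 2]{Bloch}, codewords with about $w$ such symbols allow a message size $M$ and a key size $K$ with
\begin{equation}\label{eq:bloch}
\log M=(1-\xi)wD_P,\qquad \log K=w\,[(1+\xi)D_Q-(1-\xi)D_P]^+
\end{equation}
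for any $\xi\in(0,1)$. As $\xi\to0$, this is optimal to first order at full throughput.

The message length has since been refined. Tahmasbi and Bloch~\cite{TB} found its second-order term, of order $n^{1/4}$, for relative entropy and maximal error probability, and Zhang \emph{et al.}~\cite{ZZL} did so for variational distance. As for the key, Bounhar \emph{et al.}~\cite{BSW1,BSW2} obtained its first-order term at every throughput and for general alphabets. Its second-order term is listed as open in~\cite[Section V]{TB}, and the key in~\cite{ZZL} is still specified only up to $o(\sqrt n)$. When $D_P=D_Q$, for instance when the two channels are identical, first-order results do not even say whether a key is needed.

We establish the following results.
\begin{itemize}
\item In the model of~\cite{Bloch}, we determine the achievable pairs $(\log M,\log K)$ up to an additive constant (Theorem~\ref{th:ach}, Theorem~\ref{th:conv}).
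\item Below the covert capacity, this gives a closed form for the optimal key size $K^*$, again up to $O(1)$ nats (Corollary~\ref{cor:key}). For fixed error probability and divergence, with $m=\log M$, it begins
\[
\log K^*=\Big[\frac{D_Q-D_P}{D_P}\,m+\sqrt{\frac{V_Q}{D_P}\,m\log m}\,\Big]^++O(\sqrt m),
\]
where $V_Q$ is the variance of the warden's log-likelihood ratio.
\item With precision $O(\log n)$, we treat the maximal error probability of~\cite{TB} (Theorem~\ref{th:max}, Corollary~\ref{cor:max}) and the exponentially small error probabilities of~\cite[Theorem 2]{Bloch} (Theorem~\ref{th:exp}).
\item At full throughput, we find the second-order key length even if the encoder has unlimited private randomness (Theorem~\ref{th:random}).
\item For larger input alphabets, we find the second-order key length at every throughput below capacity (Theorem~\ref{th:multi}).
\end{itemize}
The $O(1)$ precision is proved for binary inputs and deterministic encoders, which is the setting of~\eqref{eq:bloch}. We do not treat log-likelihood ratios of zero variance, or randomized encoders below full throughput.

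Several ingredients are borrowed. The code architecture and decoder are from~\cite{Bloch}, pulse-position modulation (PPM) from~\cite{BG,TB}, and the use of Jensen's inequality for resolvability from~\cite{Hayashi,HK}. That all-innocent codewords help under average error was observed in~\cite{TB}. Our reduction to two codeword weights resembles the treatment of long-term power constraints in~\cite{YCDP}. Outside the covert setting, second-order resolvability in variational distance is studied in~\cite{WH}, and a $\sqrt{n\log n}$ term appears in an achievability bound for relative entropy in~\cite{HP}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} presents the model and preliminary estimates. Section~\ref{sec:ach} develops the coding scheme and Section~\ref{sec:conv} the converse. Section~\ref{sec:ext} contains the extensions.

\section{Notation}\label{sec:notation}

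Logarithms are natural and $[x]^+\eqdef\max(x,0)$. We let $G$ be a standard normal variable with density $\varphi$ and distribution function $\Phi$, and we set
\[
\bPhi\eqdef1-\Phi,\qquad \psi(u)\eqdef\E[G-u]^+=\int_u^\infty\bPhi(x)\,\mathrm{d}x .
\]
We use the following standard facts freely. The ratios $\varphi/\bPhi$ and $\bPhi/\psi$ are increasing and of order $1+u$ for $u\ge0$, and $\varphi(u)/\bPhi(u)\ge u$. As $x\to0$, both $\bPhi^{-1}(x)$ and $\psi^{-1}(x)$ equal $\sqrt{2\log(1/x)}+o(1)$.

A fixed but arbitrary number $A>1$ delimits the range of the parameters. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the channels, on $A$, and on parameters declared fixed. All statements hold for $n$ beyond a threshold that depends on the same quantities.

\section{Covert communication with a limited key}\label{sec:model}

Alice is connected to Bob and to the warden Willie by two DMCs with input alphabet $\{0,1\}$ and finite output alphabets. The symbol $0$ is innocent, and we call a $1$ a \emph{pulse}. The input $x$ induces the distribution $P_x$ at Bob and $Q_x$ at Willie. For $\bx\in\{0,1\}^n$, we write $P_\bx$ and $Q_\bx$ for the corresponding products. As in~\cite{Bloch}, we assume $P_1\ll P_0$ and $Q_1\ll Q_0$, so that $P_0$ and $Q_0$ may be taken positive.

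Let $D_P$, $V_P$ and $6V_P\gamma_P$ be the mean, variance and third central moment of $\log\frac{P_1(Y)}{P_0(Y)}$ for $Y\sim P_1$. Let $L^P_j$ be the sum of $j$ independent copies of this variable, and put
\[
q_P(w,u)\eqdef wD_P+\sqrt{wV_P}\,u+\gamma_Pu^2 .
\]
Define $D_Q,V_Q,\gamma_Q,L_j^Q,q_Q$ likewise. \emph{We assume $V_P>0$ and $V_Q>0$.} This fails only if $P_1$ is $P_0$ conditioned on a set of outputs, or similarly for $Q_1$. Finally, let
\[
\chi\eqdef\sum_z\frac{(Q_1(z)-Q_0(z))^2}{Q_0(z)},\qquad \mu_w\eqdef w\sqrt{\chi/n}.
\]

The message and the key are independent and uniform on sets of sizes $M$ and $K$. Alice either stays silent, sending $0^n$, or sends a codeword $\bX$ determined by the message and the key. From his observation and the key, Bob either outputs a message or declares silence. The error probability of~\cite{Bloch} is
\[
\Perr\eqdef\P(\text{Bob does not output the message}\mid\text{transmission})+\P(\text{Bob outputs a message}\mid\text{silence}).
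\]
Let $\hQ$ be the distribution of Willie's observation $\bZ$ during a transmission. An \emph{$(M,K,\epsilon,\delta)$ code} satisfies $\Perr\le\epsilon$ and $\D{\hQ}{Q_0^\pn}\le\delta$. We denote by $K^*$ the least $K$ for which such a code exists.

\subsection{Intermittent covert processes}

Suppose that Alice sends $w$ randomly placed pulses with probability $p$, and nothing otherwise. The statistic
\[
U\eqdef\frac1{\sqrt{n\chi}}\sum_{i=1}^n\Big(\frac{Q_1(Z_i)}{Q_0(Z_i)}-1\Big)
\]
is then close to a mixture of two normal variables with means $0$ and $\mu_w$. Accordingly, define
\[
\calG(p,\mu)\eqdef\D{(1-p)\mathcal N(0,1)+p\,\mathcal N(\mu,1)}{\mathcal N(0,1)},
\]
so that $\calG(1,\mu)=\mu^2/2$. With the pair $(p,\mu)$ we associate the functions
\[
g(x)\eqdef\log\big(1-p+pe^{\mu x-\mu^2/2}\big),\qquad T(x)\eqdef\E\, g(G+x).
\]
The next lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lm:gauss}
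Let $1/A\le p\le1$ and $\mu>0$. The function $T$ is convex, $0<T'\le\mu$, and
\begin{gather}
\calG=(1-p)T(0)+pT(\mu)\ge \tfrac12p^2\mu^2,\qquad \partial_p\calG=T(\mu)-T(0),\qquad \partial_\mu\calG=pT'(\mu),\label{eq:G1}\\
\calG\asymp\partial_p\calG\asymp\mu\,\partial_\mu\calG\asymp\mu^2.\label{eq:G2}
\end{gather}
If $\mu\le A$ and $\bx$ has weight $j$, then
\begin{equation}\label{eq:lind}
\E_{Q_\bx}g(U)=T(\mu_j)+O\Big(\frac{\mu^3}{\sqrt n}+\frac{\mu^2j}{n}\Big),\qquad \log\E_{Q_0^\pn}e^{g(U)}=O\Big(\frac{\mu^3}{\sqrt n}\Big).
\end{equation}
\end{lemma}

\subsection{Technical digression: moderate deviations}

The key length is governed by events of polynomially small probability. The quadratic term in $q_P$ and $q_Q$ locates the corresponding quantiles to within a constant, as we show in Appendix~\ref{app:cramer}.

\begin{lemma}\label{lm:cramer}
Let $(L_j,q,V)$ refer to either channel. For $n^{1/A}\le j\le n$ and $|u|\le A\sqrt{\log n}$,
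\begin{align}
\P(L_j>q(j,u))&=\bPhi(u)+O(\varphi(u)/\sqrt j),\label{eq:c1}\\
\E\, e^{-|L_j-q(j,u)|}&=O(\varphi(u)/\sqrt j),\label{eq:c2}\\
\E[L_j-q(j,u)]^+&=\sqrt{jV}\,\psi(u)\big(1+O(\sqrt{(\log n)/j})\big).\label{eq:c3}
\end{align}
\end{lemma}

\subsection{Designs}

A \emph{design} is a tuple $\theta=(w,p,s,t)$ of real numbers. Here $w$ is a codeword weight and $p\le1$ is the fraction of nonzero codewords. The numbers $s$ and $t$ are the margins left at Bob and at Willie, in standard deviations. We set
\begin{equation}\label{eq:design}
\begin{aligned}
m(\theta)&\eqdef q_P(w,-s), &\qquad \epsilon(\theta)&\eqdef1-p\,\Phi(s),\\
\ell(\theta)&\eqdef q_Q(w,t), & \delta(\theta)&\eqdef\calG(\theta)+\calE(\theta),
\end{aligned}
\end{equation}
where
\[
\calG(\theta)\eqdef\calG(p,\mu_w),\qquad \calE(\theta)\eqdef p\sqrt{wV_Q}\,\psi(t).
\]
The term $\calG(\theta)$ is the divergence that Willie would see with an unlimited key. The term $\calE(\theta)$ comes from the rare observations that let him recognize a codeword. A design is \emph{$A$-regular} if
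\[
n^{1/A}\le w\le A\sqrt n,\qquad p\,\Phi(s)\ge1/A,\qquad s\le A\sqrt{\log n},\qquad A^{-1}\sqrt{\log n}\le t\le A\sqrt{\log n}.
\]
The following lemma, proved in Appendix~\ref{app:slack}, lists the error terms that cost only $O(1)$ nats.

\begin{lemma}\label{lm:slack}
Fix $c_0>0$. For every $A$-regular design $\theta$, there is a $2A$-regular design $\theta'=(w',p',s',t')$, with $w'=w-O(1)$ an integer and with $p'=1$ if $p=1$, such that $m(\theta')=m(\theta)+O(1)$, $\ell(\theta')=\ell(\theta)+O(1)$, and
\begin{gather*}
\epsilon(\theta')+c_0\frac{\varphi(s')}{\sqrt w}\le\Big(1-\frac{c_0}w\Big)\epsilon(\theta),\\
\calG(\theta')\le\Big(1-\frac{c_0}w\Big)\calG(\theta),\qquad \calE(\theta')\le\Big(1-c_0\sqrt{\frac{\log n}w}\Big)\calE(\theta).
\end{gather*}
\end{lemma}

\section{Covert communication with the shortest key}\label{sec:ach}

As in~\cite{Bloch}, the key selects one of $K$ codebooks of size $M$. Each codebook must be decodable by Bob, and their union must be a resolvability code for Willie.

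\begin{theorem}\label{th:ach}
For every $A>1$ there is a constant $C$ with the following property. If $\theta$ is an $A$-regular design and the positive integers $M,K$ satisfy
\[
\log M\le m(\theta)-C,\qquad \log M+\log K\ge\ell(\theta)+C,
\]
then an $(M,K,\epsilon(\theta),\delta(\theta))$ code exists.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lm:slack}, it suffices to prove the following. If $\theta$ is $2A$-regular, $w$ is an integer, $\log M\le m\eqdef m(\theta)$ and $\log MK\ge\ell\eqdef\ell(\theta)$, then some code satisfies
\begin{align}
\Perr&\le(1+1/w)\,\epsilon(\theta)+O(\varphi(s)/\sqrt w),\label{eq:goal1}\\
\D{\hQ}{Q_0^\pn}&\le(1+O(1/w))\,\calG(\theta)+\big(1+O(\sqrt{(\log n)/w})\big)\,\calE(\theta).\label{eq:goal2}
\end{align}

\paragraph{Random codebook generation}
Form $w$ disjoint blocks of $b\eqdef\lfloor n/w\rfloor$ positions, and note that $w/b=O(1)$. A PPM word has one pulse per block, placed uniformly and independently, and zeros elsewhere. Draw $MK$ independent codewords, each a PPM word with probability $p$ and $0^n$ otherwise. A codeword $\bx$ \emph{passes} if $\log(P_\bx(\by)/P_0^\pn(\by))>m$, which $0^n$ never does. Bob outputs the first passing codeword in the codebook of his key, and declares silence if there is none.

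\paragraph{Channel reliability analysis}
By~\eqref{eq:c1}, the transmitted codeword fails to pass with probability $\epsilon(\theta)+O(\varphi(s)/\sqrt w)$. When $0^n$ is sent, a given PPM word passes with probability
\[
\E\big[e^{-L_w^P}\mathbf 1\{L_w^P>m\}\big]=O(e^{-m}\varphi(s)/\sqrt w),
\]
by~\eqref{eq:c2}. When an independent PPM word is sent, the outputs at the pulses of the given word are independent with law $(1-1/b)P_0+P_1/b\le(1+C/b)P_0$. The probability of passing then grows by a factor at most $(1+C/b)^w=O(1)$. A union bound over the $M\le e^m$ codewords, under transmission and under silence, gives
\begin{equation}\label{eq:avgerr}
\E\,\Perr\le\epsilon(\theta)+O(\varphi(s)/\sqrt w).
\end{equation}

\paragraph{Channel resolvability analysis}
Let $\bX$ be one random codeword, $\bZ$ the resulting output and $R$ the law of $\bZ$. Put $\Lambda\eqdef R(\bZ)/Q_0^\pn(\bZ)$ and $L\eqdef\log(Q_\bX(\bZ)/Q_0^\pn(\bZ))$. Jensen's inequality with respect to the other codewords gives
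\begin{equation}\label{eq:jensen}
\E\,\D{\hQ}{Q_0^\pn}\le\E\log(\Lambda+e^{L-\ell})=\D{R}{Q_0^\pn}+\E\log(1+e^{L-\ell}/\Lambda).
\end{equation}
Appendix~\ref{app:ppm} establishes the following.

\begin{lemma}\label{lm:ppm}
We have $\D{R}{Q_0^\pn}\le(1+O(1/w))\calG(\theta)$. Given that $\bX$ equals a particular PPM word, and given the outputs at its pulses, the expectation of $1/\Lambda$ is $O(1)$.
\end{lemma}

Since $\Lambda\ge1-p$, the event $\bX=0^n$ contributes at most $e^{-\ell}$ to the last term of~\eqref{eq:jensen}. By Lemma~\ref{lm:ppm} and Jensen's inequality, PPM words contribute at most $p\,\E\log(1+Ce^{L_w^Q-\ell})$. We now use
\[
\log(1+Ce^u)\le[u]^++\log(1+C)\mathbf 1\{u>0\}+Ce^{-|u|}.
\]
By Lemma~\ref{lm:cramer} and $\bPhi(t)=O(t\psi(t))$, the contribution is at most $(1+O(\sqrt{(\log n)/w}))\calE(\theta)$. Because $\calG(\theta)/w\asymp w/n$, any term $O(n^{-2})$ can be absorbed in~\eqref{eq:goal2}. Thus~\eqref{eq:goal2} holds in expectation.

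\paragraph{Identification of a specific code}
If two distributions $Q,Q'$ of $\bZ$ are at variational distance $\tau$, the continuity bound for entropy gives
\begin{equation}\label{eq:cont}
|\D{Q}{Q_0^\pn}-\D{Q'}{Q_0^\pn}|\le Cn\tau+\tau\log(e/\tau).
\end{equation}
Changing one codeword moves $\hQ$ by at most $1/(MK)\le e^{-\ell}$. By the Efron--Stein inequality, the variance of $\D{\hQ}{Q_0^\pn}$ is therefore $O((n+\log MK)^2/(MK))\le n^{-10}$. The divergence thus exceeds its mean by $n^{-2}$ with probability at most $n^{-6}$. By Markov's inequality, $\Perr\le(1+1/w)\E\Perr$ with probability at least $1/(w+1)$. Hence some code satisfies both~\eqref{eq:goal1} and~\eqref{eq:goal2}.
\end{IEEEproof}

\section{Converse result}\label{sec:conv}

We now show that no code improves on Theorem~\ref{th:ach} by more than a constant.

\begin{theorem}\label{th:conv}
For every $A>1$ there are constants $A'$ and $C$ with the following property. Suppose that an $(M,K,\epsilon,\delta)$ code exists with
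\begin{equation}\label{eq:range}
\log M\ge n^{1/A},\qquad n^{-A}\le\epsilon\le1-1/A,\qquad\delta\le A.
\end{equation}
Then there is an $A'$-regular design $\theta$ such that $\epsilon(\theta)\le\epsilon$, $\delta(\theta)\le\delta$, and
\[
\log M\le m(\theta)+C,\qquad\log M+\log K\ge\ell(\theta)-C.
\]
\end{theorem}

In all converse arguments we write $m\eqdef\log M$ and $\ell\eqdef\log MK$. We let $J$ be the weight of the transmitted codeword, and we take the sums $L^P_j,L^Q_j$ independent of $J$.

\begin{lemma}\label{lm:oneshot}
Every $(M,K,\epsilon,\delta)$ code with $\delta\le A$ satisfies $\E J=O(\sqrt n)$ and
\begin{equation}\label{eq:B}
\epsilon\ge\E\min\{1,e^{m-L_J^P}\}\ge\P(L_J^P\le m).
\end{equation}
Moreover, for all $1/A\le p\le 1$, $0<\mu\le A$ and integers $0\le j_0\le A\sqrt n$, the function $T$ associated with $(p,\mu)$ satisfies
\begin{equation}\label{eq:W}
\delta\ge\E\, T(\mu_J)+\E\big[L^Q_{\min(J,j_0)}-\ell-C\big]^+-C\mu^2/\sqrt n .
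\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\overline Q=Q_0+(\E J/n)(Q_1-Q_0)$ be the average of the marginals of $\hQ$. Then
\begin{equation}\label{eq:pyth}
\D{\hQ}{Q_0^\pn}=n\D{\overline Q}{Q_0}+\D{\hQ}{\overline Q{}^\pn},
\end{equation}
and Pinsker's inequality gives $\E J=O(\sqrt n)$.

If $\mathcal D$ is the decoding set of a codeword $\bx$, then
\[
P_\bx(\mathcal D^c)+MP_0^\pn(\mathcal D)\ge\sum_\by\min\{P_\bx(\by),MP_0^\pn(\by)\}.
\]
The average of the left side over messages and keys is $\Perr$. This proves~\eqref{eq:B}, a variant of the bound in~\cite{VH}.

For~\eqref{eq:W}, let $R$ be the distribution proportional to $Q_0^\pn e^{g(U)}$. By~\eqref{eq:lind} and $\E J=O(\sqrt n)$,
\[
\D{\hQ}{Q_0^\pn}=\E\, T(\mu_J)+\D{\hQ}{R}+O(\mu^2/\sqrt n).
\]
Put $I\eqdef\log(\hQ(\bZ)/R(\bZ))$. Since $\E e^{-I}\le1$,
\begin{equation}\label{eq:pospart}
\D{\hQ}{R}\ge\E(I+e^{-I}-1)\ge\E[I-1]^+ .
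\end{equation}
We have $\hQ\ge e^{-\ell}Q_\bX$ and $g(U)\le\mu|U|$, so that
\[
I\ge\log\frac{Q_\bX(\bZ)}{Q_0^\pn(\bZ)}-\ell-\mu|U|-O(1).
\]
Let $J'=\min(J,j_0)$. Apply Jensen's inequality to $[\cdot]^+$, conditionally on $\bX$ and on the outputs at its first $J'$ pulses. The other pulses add $(J-J')D_Q$ to the conditional mean of the log-likelihood ratio. The conditional mean of $|U|$ is at most $1+O(J/\sqrt n)$. Since $(J-J')D_Q-O(J/\sqrt n)\ge-O(1)$, we obtain~\eqref{eq:W}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:conv}]
We show that, in~\eqref{eq:B} and~\eqref{eq:W}, the best law of $J$ has only one nonzero value. Since $L_J^P\le CJ$ and $\P(L_J^P>m)\ge1/A$, we have $m=O(\sqrt n)$. Put $\nu\eqdef n^{-A-3}$. Let $h$ be a large constant multiple of $\sqrt{\log n}$, so that in particular $\varphi(h)$, $\bPhi(h)$ and $n\psi(h)$ are at most $\nu$.

\setcounter{paragraph}{0}
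\paragraph{Reliability constraint}
For $|s|\le h$, let $w(s)$ solve $q_P(w,-s)=m-C_1$, where $C_1$ is a constant. Solving this quadratic equation in $\sqrt w$ gives
\begin{equation}\label{eq:ws}
w(s)=(1+O(h/\sqrt m))\,m/D_P,\qquad w'(s)\asymp\sqrt m,\qquad w''(s)=O(1).
\end{equation}
Define the \emph{margin} $\sigma$ of the transmitted codeword by $J=w(\sigma)$ if $w(-h)\le J\le w(h)$. Set $\sigma=h$ for larger $J$ and $\sigma=-\infty$ for smaller $J$.

If $C_1$ is large enough, \eqref{eq:c1} gives $\P(L_j^P>m)\le\Phi(s)$ for every integer $j=w(s)$. If $j<w(-h)$, then $m-jD_P\ge ch\sqrt m$, and Hoeffding's inequality gives $\P(L_j^P>m)\le\nu$ provided the constant in $h$ is large enough. Therefore~\eqref{eq:B} implies
\begin{equation}\label{eq:success}
\E\,\Phi(\sigma)\ge u_0\eqdef1-\epsilon-\nu .
\end{equation}
Put $s_0\eqdef\Phi^{-1}(u_0)$, and note that $-O(1)\le s_0<h$.

\paragraph{Covertness constraint}
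Take $j_0=\lceil w(h)\rceil$. With $p=\mu=1$, \eqref{eq:W} shows that its middle term is $O(1)$. As $\P(J\ge w(-h))\ge u_0$, Jensen's inequality then gives $\ell\ge w(-h)D_Q-O(1)$.

Let $\ell'\eqdef\min\{\ell+C,\,q_Q(w(h),h)\}$, with $C$ from~\eqref{eq:W}. For $|s|\le h$, the equation $q_Q(w(s),t)=\ell'$ has a root $t(s)=O(h)$. Implicit differentiation gives $-t'(s)\asymp1$ and $t''(s)=o(1)$. Define
\[
\Psi(s)\eqdef(1-C_2h/\sqrt m)\sqrt{mV_Q/D_P}\;\psi(t(s)),\qquad\Psi(-\infty)\eqdef0 .
\]
If $\ell'=\ell+C$ and $C_2$ is large enough, then by~\eqref{eq:c3} the middle term of~\eqref{eq:W} is at least $\E\Psi(\sigma)$. Otherwise $t(s)\ge h$ and $\Psi\le\nu$. In both cases $\E\Psi(\sigma)=O(1)$, and
\begin{equation}\label{eq:star}
\delta+\nu+C\mu^2/\sqrt n\ge\E\, T(\mu_J)+\E\,\Psi(\sigma)
\end{equation}
whenever $p\ge u_0$ and $\mu=O(1)$. We also record that
\begin{equation}\label{eq:Psi}
\frac{\Psi'}{\Psi}=|t'|\frac{\bPhi(t)}{\psi(t)},\qquad\frac{\Psi''}{\Psi'}=|t'|\frac{\varphi(t)}{\bPhi(t)}+o(1).
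\end{equation}

\paragraph{The best two-point law}
Let $(p,s^*)$ minimize
\[
F(p,s)\eqdef\calG(p,\mu_{w(s)})+p\Psi(s)\quad\text{subject to}\quad p\,\Phi(s)=u_0,\quad s_0\le s\le h .
\]
By~\eqref{eq:success}, $\P(\sigma\ge s_0-1)\ge1-\bPhi(s_0)/\bPhi(s_0-1)\ge c$. Hence $\Psi(s_0-1)=O(1)$, and~\eqref{eq:Psi} gives $\Psi(s_0)\le e^{O(h)}$. It follows that $F(p,s^*)\le F(1,s_0)\le n^{o(1)}$, which forces
\begin{equation}\label{eq:tlarge}
t(s^*)\ge c\sqrt{\log n}.
\end{equation}

From now on, $T$ is associated with this $p$ and with $\mu=\mu_{w(s^*)}$. Put
\[
a(s)\eqdef T(\mu_{w(s)})-T(0),\qquad f(s)\eqdef a(s)+\Psi(s),\qquad f(-\infty)\eqdef0 .
\]
Lemma~\ref{lm:gauss} and~\eqref{eq:ws} give $a(s^*)\asymp\mu^2$ and $a'(s^*)\asymp\mu^2/\sqrt m$. On $[-h,h]$, they give
\begin{equation}\label{eq:a}
0<a'(s)=O(a(s^*)/\sqrt m),\qquad a''(s)\ge-o(1)\,a'(s).
\end{equation}
By~\eqref{eq:G1}, the derivative of $F$ along the constraint at $s^*$ is $p\,(f'(s^*)-f(s^*)\varphi(s^*)/\Phi(s^*))$. If $s^*=h$, this is positive, because $f'(s^*)\ge cf(s^*)/\sqrt m$ and $\varphi(h)\le\nu$. That contradicts minimality, so $s^*<h$. With $\lambda\eqdef f'(s^*)/\varphi(s^*)$, we conclude that
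\begin{equation}\label{eq:kkt}
\lambda\Phi(s^*)\ge f(s^*),\quad\text{with equality if }p<1 .
\end{equation}

\paragraph{A supporting line}
We claim that
\begin{equation}\label{eq:line}
f(s)\ge f(s^*)+\lambda(\Phi(s)-\Phi(s^*))\qquad\text{for all }s\in\{-\infty\}\cup[-h,h].
\end{equation}
For $s=-\infty$, this is~\eqref{eq:kkt}. Let $s_1\eqdef\min(s_0,1)-1$, which is bounded.

Suppose that $-h\le s\le s_1$. Then $\Phi(s^*)-\Phi(s)\ge c$. On the other hand, \eqref{eq:Psi}--\eqref{eq:a} give
\[
f(s^*)-f(s)\le o(a(s^*))+\Psi(s^*)=o(a(s^*))+o(\Psi'(s^*))=o(\lambda),
\]
since $a(s^*)\le\lambda$ and $\Psi'(s^*)\le\lambda$. Thus~\eqref{eq:line} holds.

On $[s_1,h]$, consider any zero $s$ of $f'-\lambda\varphi$. The derivative of this function at $s$ is $f''(s)+sf'(s)$, and we show that it is positive.
\begin{itemize}
\item If $s\ge1$, this follows from $f''\ge-o(1)f'$, which holds by~\eqref{eq:Psi} and~\eqref{eq:a}.
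\item If $s_1\le s<1$, then $f'(s)=\lambda\varphi(s)\ge c\,a(s^*)$, so $\Psi'(s)\ge f'(s)/2$ by~\eqref{eq:a}. Moreover $s\le s^*+O(1)$, so $t(s)\ge t(s^*)-O(1)\to\infty$. By~\eqref{eq:Psi}, $f''(s)/f'(s)\to\infty$, while $s$ is bounded.
\end{itemize}
Hence $s^*$ is the only zero, and $f'-\lambda\varphi$ changes there from negative to positive. So $s^*$ minimizes $f-\lambda\Phi$ on $[s_1,h]$, which completes the proof of~\eqref{eq:line}.

\paragraph{Identification of a design}
As $T$ is increasing, the right side of~\eqref{eq:star} is at least $T(0)+\E f(\sigma)$. By~\eqref{eq:line}, \eqref{eq:success} and~\eqref{eq:kkt},
\[
T(0)+\E f(\sigma)\ge T(0)+f(s^*)+\lambda(u_0-\Phi(s^*))=T(0)+pf(s^*)=F(p,s^*).
\]
The design $\theta=(w(s^*),p,s^*,t(s^*))$ is regular for some constant, by~\eqref{eq:ws} and~\eqref{eq:tlarge}. It satisfies $m(\theta)=m-C_1$, $\ell(\theta)\le\ell+C$, $\epsilon(\theta)=\epsilon+\nu\le(1+1/w)\epsilon$, and
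\[
(1-O(1/w))\,\calG(\theta)+\big(1-O(\sqrt{(\log n)/w})\big)\,\calE(\theta)\le\delta .
\]
Lemma~\ref{lm:slack} removes the error terms.
\end{IEEEproof}

Below the covert capacity, which is the regime of~\eqref{eq:bloch}, the optimal design is explicit.

\begin{corollary}\label{cor:key}
Assume~\eqref{eq:range} and $m=\log M\le(1-1/A)D_P\sqrt{2n\delta/\chi}$. Define $s$, $w$ and $t$ by
\begin{equation}\label{eq:swt}
\bPhi(s)=\epsilon,\qquad q_P(w,-s)=m,\qquad\sqrt{wV_Q}\,\psi(t)=\delta-\frac{\chi w^2}{2n}.
\end{equation}
Then
\begin{equation}\label{eq:key}
\log K^*=\big[wD_Q+\sqrt{wV_Q}\,t+\gamma_Qt^2-m\big]^++O(1).
\end{equation}
In particular,
\begin{equation}\label{eq:key2}
\log K^*=\bigg[\frac{D_Q-D_P}{D_P}m+\sqrt{\frac m{D_P}}\bigg(\sqrt{V_Q\log\frac m{\delta^2}}+\frac{D_Q}{D_P}\sqrt{V_P}\,\bPhi^{-1}(\epsilon)\bigg)\bigg]^++o(\sqrt m).
\end{equation}
\end{corollary}

\begin{IEEEproof}
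We have $\delta-\mu_w^2/2\asymp\delta$ and $\delta\ge1/n$, so $t\asymp\sqrt{\log n}$. Raising $w$ by a constant increases $\delta(w,1,s,t)$ by $O(\delta/w)$, and raising $t$ by $1/\sqrt w$ more than compensates. Theorem~\ref{th:ach} thus gives the upper bound in~\eqref{eq:key}.

Conversely, let $(w',p',s',t')$ be given by Theorem~\ref{th:conv}. From $p'\Phi(s')\ge\Phi(s)$ we get $d\eqdef s'-s\ge0$ and $1-p'=O(d)$. The bound on $\log M$ gives $w'\ge w+cd\sqrt w-O(1)$. Since $\calG(p',\mu_{w'})\ge(p'\mu_{w'})^2/2$, the bound on the divergence gives $\psi(t')\le\psi(t)(1+O(d+1/w))$. As $t$ and $t'$ tend to infinity, this implies $t'\ge t-o(d+1/w)$. Therefore
\[
q_Q(w',t')\ge q_Q(w,t)+(c-o(1))d\sqrt w-O(1)\ge q_Q(w,t)-O(1).
\]
Finally, \eqref{eq:key2} follows from $w=m/D_P+s\sqrt{mV_P/D_P^3}+O(\log n)$ and $t=\sqrt{\log(m/\delta^2)}+o(1)$.
\end{IEEEproof}

\begin{remark}
If $D_P=D_Q$, every regular design has $\ell(\theta)-m(\theta)\asymp\sqrt{w\log n}$. A message of order $\sqrt n$ then needs a key of order $n^{1/4}\sqrt{\log n}$. In the range~\eqref{eq:range}, the strict inequality $D_P>D_Q$, shown in~\cite{Bloch} to be sufficient for keyless operation, is therefore also necessary.
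\end{remark}

\section{Extensions and applications}\label{sec:ext}

\subsection{Maximal probability of error}

In~\cite{TB}, Bob need not detect silence, but his error probability must be at most $\epsilon$ for every message and every key.

\begin{theorem}\label{th:max}
Under this criterion, Theorems~\ref{th:ach} and~\ref{th:conv} hold with designs restricted to $p=1$ and with $C\log n$ in place of $C$.
\end{theorem}

\begin{IEEEproof}
For achievability, run the construction of Section~\ref{sec:ach} with $p=1$ and $M+\lfloor Mn^{-4}\rfloor$ codewords per key. Every codeword fails its own test with the same probability $\epsilon(\theta)+O(\varphi(s)/\sqrt w)$. Call a codeword bad if, when it is sent, another codeword of its codebook passes with probability above $\epsilon(\theta)/w$. Since $\epsilon(\theta)\ge n^{-O(1)}$, a backoff of $C\log n$ makes the expected fraction of bad codewords at most $n^{-9}$. Hence some code satisfies~\eqref{eq:goal2} and has a bad fraction at most $2n^{-9}$.

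In this code, all but a fraction $4n^{-5}$ of the keys have at least $M$ good codewords. For these keys, keep $M$ good codewords. Give each other key a copy of one of the resulting codebooks. This moves $\hQ$ by $O(n^{-4})$, and hence the divergence by $O(n^{-3})$, by~\eqref{eq:cont}. Lemma~\ref{lm:slack} absorbs the error terms.

For the converse, note that the decoding sets of a key are disjoint. All but a fraction $\nu$ of the codewords therefore have $P_0^\pn(\mathcal D)\le1/(\nu M)$. The weight $j$ of such a codeword satisfies
\begin{equation}\label{eq:maxerr}
\P(L_j^P\le m+2\log\nu)\le\epsilon+\nu .
\end{equation}
In particular $m=O(\sqrt n)$. Define $w(\cdot)$ as in the proof of Theorem~\ref{th:conv}, with $m+2\log\nu$ in place of $m$. The first step of that proof shows that $j\ge w\eqdef w(s)$, where $\bPhi(s)=\epsilon+2\nu$. Apply~\eqref{eq:W} with $p=1$, $\mu=\mu_w$ and $j_0=\lceil w\rceil$. Here $T(x)=\mu x-\mu^2/2$, so
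\begin{equation}\label{eq:single}
\delta\ge(1-O(1/w))\Big(\tfrac12\mu_w^2+\E[L_{j_0}^Q-\ell-C]^+\Big).
\end{equation}
By~\eqref{eq:c3}, this forces $\ell+C\ge q_Q(w,c\sqrt{\log n})$. Define $t\in[c\sqrt{\log n},h]$ by $q_Q(w,t)=\min\{\ell+C,q_Q(w,h)\}$. Then~\eqref{eq:single}, \eqref{eq:c3} and Lemma~\ref{lm:slack} turn $(w,1,s,t)$ into the required design.
\end{IEEEproof}

This answers the question of~\cite{TB} for relative entropy.

\begin{corollary}\label{cor:max}
Fix $\epsilon\in(0,1)$ and $\delta>0$, and let $w=\sqrt{2n\delta/\chi}$. Suppose that
\[
\log M=wD_P-\sqrt{wV_P}\,\bPhi^{-1}(\epsilon)-\Delta,\qquad C\log n\le\Delta=o(n^{1/4}),
\]
with $C$ large enough, so that the message length is second-order optimal. Under maximal error probability, the shortest key has length
\[
\bigg[(D_Q-D_P)w+\sqrt{2wV_Q\log\frac{n^{3/4}}{\Delta}}+\sqrt{wV_P}\,\bPhi^{-1}(\epsilon)\bigg]^++o(n^{1/4}).
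\]
\end{corollary}

\begin{IEEEproof}
In both directions of Theorem~\ref{th:max}, the smallest admissible weight is $w-\Theta(\Delta)$. This leaves a divergence of order $\Delta/\sqrt n$ for $\calE(\theta)$, so $\psi(t)\asymp\Delta n^{-3/4}$. A larger weight only increases the required $t$ and $\ell(\theta)$.
\end{IEEEproof}

The second-order term of the key thus ranges from $\sqrt{wV_Q\log n}$, for $\Delta=n^{1/4-o(1)}$, to $\sqrt{\frac32wV_Q\log n}$, for $\Delta$ of order $\log n$.

\subsection{Exponentially small probability of error}

The codes behind~\eqref{eq:bloch} have an error probability exponentially small in $\log M$. In that regime, only the choice of $w$ changes. Let $E_0(\rho)\eqdef-\log\E e^{-\rho L_1^P}$.

\begin{theorem}\label{th:exp}
Let $m=\log M\ge n^{1/A}$, $m/A\le\log(1/\epsilon)\le Am$ and $\delta\le A$. Put
\[
w\eqdef\min_{0<\rho\le1}\frac{\rho m+\log(1/\epsilon)}{E_0(\rho)},
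\]
and assume that $\mu_w^2/2\le(1-1/A)\delta$. With $t$ as in~\eqref{eq:swt}, formula~\eqref{eq:key} holds with $O(\log n)$ in place of $O(1)$.
\end{theorem}

\begin{IEEEproof}
We have $w\asymp m$, and the minimizing $\rho$ satisfies $E_0(\rho)\ge c$. Let $e_j\eqdef\E\min\{1,e^{m-L_j^P}\}$. For $j\le n$,
\[
\log e_j=\min_{0\le\rho\le1}\big(\rho m-jE_0(\rho)\big)+O(\log n).
\]
The upper bound follows from $\min(1,x)\le x^\rho$. For the lower bound, keep the output type $\tilde P$ that minimizes $\max\{j\D{\tilde P}{P_1},\,j\D{\tilde P}{P_0}-m\}$. Counting sequences and rounding to a type cost $O(\log n)$, and the minimax theorem gives the stated exponent.

With $p=1$, weight $j$ and threshold $m$, the reliability analysis of Section~\ref{sec:ach} gives $\E\Perr=O(e_j)$. This is at most $\epsilon/2$ for some $j=w+O(\log n)$. The bound~\eqref{eq:goal2} is unchanged, and it is at most $\delta$ once $t$ is raised by $O(1/\sqrt w)$. This proves achievability.

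Conversely, for $j\le w$ we have $\rho m-jE_0(\rho)\ge(j/w)(\rho m-wE_0(\rho))\ge(j/w)\log\epsilon$. So $e_j\ge n\epsilon$ for $j\le w-C\log n$, and by~\eqref{eq:B} these weights have total probability at most $1/n$. Hence~\eqref{eq:single} holds with $w-C\log n$ in place of $w$, and~\eqref{eq:c3} gives $\ell\ge q_Q(w,t)-O(\log n)$.
\end{IEEEproof}

\subsection{Full throughput and randomized encoders}

A \emph{randomized encoder} draws $\bX$ from a distribution that depends on the message and the key. Since private randomness also confuses Willie, one may hope that it replaces part of the key. At full throughput it does not, even to second order.

Fix $\delta>0$ and let $n^{-A}\le\epsilon\le1-1/A$. Define $w_\circ\asymp\sqrt n$ by $\calG(1-\epsilon,\mu_{w_\circ})=\delta$, and put
\[
s_\circ\eqdef\bPhi^{-1}(\min\{\epsilon,n^{-1/4}\}),\qquad m_\circ\eqdef w_\circ D_P-\sqrt{w_\circ V_P}\,s_\circ,\qquad\ell_\circ\eqdef w_\circ D_Q+\sqrt{w_\circ V_Q\log n}.
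\]

\begin{theorem}\label{th:random}
There are deterministic $(M,K,\epsilon,\delta)$ codes with
\[
\log M=m_\circ-O(n^{1/4}),\qquad\log K=[\ell_\circ-m_\circ]^++O(n^{1/4}).
\]
Conversely, assume $Q_0\ll Q_1$ and fix $C_0>0$. Every $(M,K,\epsilon,\delta)$ code with a randomized encoder and $\log M\ge m_\circ-C_0n^{1/4}$ satisfies
\[
\log M\le m_\circ+O(n^{1/4}),\qquad\log K\ge[\ell_\circ-m_\circ]^+-O(n^{1/4}).
\]
\end{theorem}

\begin{IEEEproof}
For the first claim, apply Theorem~\ref{th:ach} to
\[
\theta=\big(w_\circ-Cn^{1/4},\ (1-\epsilon)/\Phi(s_\circ),\ s_\circ,\ \sqrt{\log n}\big).
\]
Here $p=1-\epsilon+O(n^{-1/4})$ and $\calE(\theta)=O(n^{-1/4})$, so~\eqref{eq:G2} gives $\delta(\theta)\le\delta$ for $C$ large. We turn to the converse.

\setcounter{paragraph}{0}
\paragraph{Measuring the randomization}
Let $\pi$ be the law of $\bX$ given the message and the key, with output laws $P_\pi$ and $Q_\pi$. Let $\rho\eqdef\sum_y\sqrt{P_0(y)P_1(y)}\in(0,1)$, let $d$ be the Hamming distance, and define
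\[
H(\bx)\eqdef-\log\sum_{\bx'}\pi(\bx')\rho^{d(\bx,\bx')}\ge0,\qquad H\eqdef H(\bX).
\]
We show that randomization lowers Willie's log-likelihood ratio by at most $O(H)$, and Bob's by at least about $H$.

Choose $\kappa\ge1$ such that $Q_1/Q_0$ and $Q_0/Q_1$ are at least $\rho^\kappa$. By Jensen's inequality,
\[
Q_\pi\ge Q_\bx\sum_{\bx'}\pi(\bx')\rho^{\kappa d(\bx,\bx')}\ge e^{-\kappa H(\bx)}Q_\bx .
\]
Hence the proof of~\eqref{eq:W}, conditioned also on the message and the key, holds with $\ell+\kappa H$ in place of $\ell$.

For Bob, put $\imath\eqdef\log(P_\bX(\bY)/P_\pi(\bY))$. By the Cauchy--Schwarz inequality and $2\sqrt{ab}\le a+b$,
\begin{align*}
\E e^{(H-\imath)/2}&=\sum_\by\sqrt{P_\pi(\by)}\sum_\bx\pi(\bx)e^{H(\bx)/2}\sqrt{P_\bx(\by)}\\
&\le\Big(\sum_{\bx,\bx'}\pi(\bx)\pi(\bx')e^{(H(\bx)+H(\bx'))/2}\rho^{d(\bx,\bx')}\Big)^{1/2}\le1 .
\end{align*}
So $\imath\ge H+2\log\nu$ except with probability $\nu$. The proof of~\eqref{eq:B}, applied to $P_\pi$, gives $\P(\log(P_\pi(\bY)/P_0^\pn(\bY))\le m)\le\epsilon$. Let $b_0\eqdef\max_y\log(P_1(y)/P_0(y))$ and $J_1\eqdef[J-\lfloor H/b_0\rfloor]^+$. Since $L_J^P-H\le L_{J_1}^P$, we obtain
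\begin{equation}\label{eq:J1}
\P(L_{J_1}^P\le m+2\log\nu)\le\epsilon+\nu .
\end{equation}

\paragraph{Near-optimal codes randomize little}
Write $m=m_\circ+xn^{1/4}$, and suppose for now that $x$ is bounded. Define $w(\cdot)$ and the margin $\sigma$ of $J_1$ as in the proof of Theorem~\ref{th:conv}, with $m+2\log\nu$ in place of $m$. Then $\E\bPhi(\sigma)\le\epsilon+2\nu$ and $w(s_\circ)=w_\circ+(x/D_P+o(1))n^{1/4}$.

Let $T$ be associated with $(1-\epsilon,\mu_{w_\circ})$, and put
\[
\tau(j)\eqdef\frac{T(\mu_j)-T(0)}{T(\mu_{w_\circ})-T(0)}.
\]
This function is nonnegative and convex, with $\tau(w_\circ)=1$ and $\tau'(w_\circ)\asymp n^{-1/2}$. With $j_0=\lfloor w(s_\circ-1)\rfloor$, the modified bound~\eqref{eq:W} becomes
\[
\E\tau(J)+c\,\Omega\le1-\epsilon+O(n^{-1/2}),\qquad\Omega\eqdef\E\big[L^Q_{\min(J,j_0)}-\kappa H-\ell-C\big]^+ .
\]
Let $\lambda\eqdef\max\{1,n^{-1/4}/\epsilon\}$, so that $\lambda\bPhi(s_\circ)=n^{-1/4}$. Let $\Xi\eqdef n^{1/4}(\tau(J)+\lambda\bPhi(\sigma)-1)$. Combining the two constraints gives
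\begin{equation}\label{eq:Xi}
\E\,\Xi+cn^{1/4}\Omega\le2 .
\end{equation}
We bound $\Xi$ from below in three cases.
\begin{itemize}
\item If $\sigma=-\infty$, then $\Xi\ge0$.
\item If $-h\le\sigma<s_\circ-1$, then $\Xi\ge e^{s_\circ-1}-O(h)$, which tends to infinity.
\item If $\sigma\ge s_\circ-1$, the tangent to $\tau$ at $w_\circ$ gives
\[
\Xi\ge\sqrt n\,\tau'(w_\circ)\big(n^{-1/4}\lfloor H/b_0\rfloor+x/D_P-C\big),
\]
with $C$ independent of $x$.
\end{itemize}
Thus $\Xi\ge-O(1)$. By~\eqref{eq:Xi}, $\Omega=O(n^{-1/4})$ and the second case has probability $o(1)$. The first case has probability at most $\epsilon+2\nu$, so the third has probability at least $1/(2A)$.

If $x$ is a large enough constant, this contradicts~\eqref{eq:Xi}. As~\eqref{eq:J1} remains true when $m$ is lowered, all larger $x$ are excluded too. This proves the bound on $\log M$ and shows that $x$ is indeed bounded.

\paragraph{Bound on the key}
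By~\eqref{eq:Xi} and Markov's inequality, with probability at least $1/(4A)$ we have both $J\ge j_0$ and $H=O(n^{1/4})$. Hence $\E[L_{j_0}^Q-\ell-O(n^{1/4})]^+=O(n^{-1/4})$. On the other hand, \eqref{eq:c3} shows that
\[
n^{1/4}\,\E\big[L_{j_0}^Q-q_Q(j_0,\sqrt{\log n}-1)\big]^+\to\infty .
\]
Therefore $\ell\ge q_Q(j_0,\sqrt{\log n}-1)-O(n^{1/4})=\ell_\circ-O(n^{1/4})$.
\end{IEEEproof}

\subsection{Multiple symbols}

Consider deterministic encoders with non-innocent symbols $1,\dots,d$. Assume that $P_k\ll P_0$ and $Q_k\ll Q_0$ for all $k$, and that $Q_0$ is not a mixture of $Q_1,\dots,Q_d$. Collect the divergences and variances of the symbols in vectors $\bD_P,\bD_Q,\bV_Q$, and let
\[
\Gamma_{kl}\eqdef\sum_z\frac{(Q_k(z)-Q_0(z))(Q_l(z)-Q_0(z))}{Q_0(z)} .
\]
We assume that $\bV_Q$ has positive entries and that $D_{P,k}/D_{Q,k}$ has a unique maximizer, say $k=1$. For $r>0$, consider the first-order program (see~\cite{BSW2} for the first-order tradeoff)
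\[
\ell_1(r)\eqdef\min\{\bv\cdot\bD_Q:\ \bv\ge0,\ \bv\cdot\bD_P\ge r,\ \bv^{\mathsf T}\Gamma\bv\le2\delta\}.
\]
Its feasible set is compact. Let $r^*$ be the largest feasible $r$, and let $V(r)$ be the least value of $\bv\cdot\bV_Q$ over the minimizers. Let $r_0\eqdef D_{P,1}\sqrt{2\delta/\Gamma_{11}}$ be the largest throughput achievable with symbol $1$ alone.

\begin{theorem}\label{th:multi}
Fix $\epsilon\in(0,1)$, $\delta>0$ and $0<r<r^*$, and let $\log M=r\sqrt n+O(1)$. Under maximal error probability, the shortest key has length
\[
\Big[(\ell_1(r)-r)\sqrt n+\big(\sqrt{\vartheta V(r)}+o(1)\big)\,n^{1/4}\sqrt{\log n}\Big]^+,
\]
where $\vartheta=\frac12$ if $r<r_0$ and $\vartheta=1$ if $r\ge r_0$.
\end{theorem}

\begin{IEEEproof}
The composition $\bj\in\mathbb N^d$ of a word counts its non-innocent symbols. We write $|\bj|$ for their total number and $L^Q_\bj$ for Willie's log-likelihood ratio.

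\setcounter{paragraph}{0}
\paragraph{Achievability}
Take a minimizer $\bv$ that attains $V(r)$. As $r<r^*$, some point satisfies both constraints strictly. Mix it into $\bv$ with a weight of order $n^{-1/4}$, scale by $\sqrt n$, and round. For any constant $C$, this gives $\bj=\bv\sqrt n+O(n^{1/4})$ with
\[
\bj\cdot\bD_P\ge\log M+Cn^{1/4},\qquad\bj^{\mathsf T}\Gamma\bj/(2n)\le\delta-n^{-1/4}.
\]
Draw the codewords uniformly among the words of composition $\bj$, and decode with threshold $\log M+C'\log n$. For $C$ large, Chebyshev's inequality shows that each codeword fails its own test with probability at most $\epsilon/2$. The law of a codeword is at most $(n+1)^{d+1}$ times the product law with the same marginals. As in Section~\ref{sec:ach}, another codeword therefore passes with probability $O(n^{d+1-C'})$ on average.

Let $R$ be Willie's output law for the ensemble and $\overline Q$ its marginal. Given the first $i-1$ inputs, the probabilities of the non-innocent symbols at time $i$ are their frequencies in the remaining positions. These have mean $\bj/n$ and variance $O(n^{-1/2}/(n-i+1))$. The chain rule, convexity and the bound of divergence by chi-square distance give
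\[
\D{R}{Q_0^\pn}\le n\D{\overline Q}{Q_0}+O(n^{-1/2}\log n)=\bj^{\mathsf T}\Gamma\bj/(2n)+O(n^{-1/2}\log n).
\]
Take $t=\sqrt{\vartheta\log n}+1$ and $\ell=\bj\cdot\bD_Q+t\sqrt{\bj\cdot\bV_Q}+2\log n$. Since $\E(1/\Lambda)\le1$, the last term of~\eqref{eq:jensen} is at most
\[
\E\log(1+ne^{L^Q_\bj-\ell})+\frac1n\le\E[L_\bj^Q-\ell+2\log n]^++\frac2n=o(n^{1/4-\vartheta/2}),
\]
by Bernstein's inequality. This fits in the remaining divergence, which is at least $n^{-1/4}/2$ and is of order one if $r<r_0$. We select and expurgate a code as in the proof of Theorem~\ref{th:max}.

\paragraph{Converse}
Let $\bJ$ be the composition of the transmitted codeword, $\overline\bJ$ its mean, and $\overline Q$ the average marginal of $\hQ$. Put $\eta\eqdef\D{\hQ}{\overline Q{}^\pn}\le\delta$. By~\eqref{eq:pyth}, $|\overline\bJ|=O(\sqrt n)$ and
\begin{equation}\label{eq:m1}
\overline\bJ{}^{\mathsf T}\Gamma\overline\bJ/(2n)\le\delta-\eta+O(n^{-1/2}).
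\end{equation}
Apply~\eqref{eq:pospart} with $R=\overline Q{}^\pn$, and average over the outputs at innocent positions using $\log(\overline Q/Q_0)\le\overline Q/Q_0-1$. This gives
\begin{equation}\label{eq:m2}
\eta\ge\E\big[L_\bJ^Q-\ell-1-C|\bJ|/\sqrt n\big]^+ .
\end{equation}
By the argument for~\eqref{eq:maxerr} and Chebyshev's inequality, with probability at least $1-1/n$,
\begin{equation}\label{eq:m3}
\bJ\cdot\bD_P\ge\log M-2\log n-C\sqrt{|\bJ|},\qquad\text{and hence}\qquad|\bJ|\ge c\sqrt n .
\end{equation}

For a centered sum $\Sigma$ of independent, uniformly bounded variables with total variance $v\to\infty$, one has $\P(\Sigma>x\sqrt v)\sim\bPhi(x)$ when $0\le x=o(v^{1/6})$~\cite{Feller}. Put $t_0=\sqrt{\vartheta\log n}-1$. For $|\bj|\ge c\sqrt n$ and all real $y$, it follows that
\[
\E[L_\bj^Q-y]^+\ge\tfrac12\bPhi(t_0)\big(\bj\cdot\bD_Q+t_0\sqrt{\bj\cdot\bV_Q}-y\big).
\]
Since $1/\bPhi(t_0)=o(n^{\vartheta/2})$, \eqref{eq:m2} yields
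\begin{equation}\label{eq:m4}
\ell\ge\overline\bJ\cdot\bD_Q+t_0\,\E\sqrt{\bJ\cdot\bV_Q}-o(n^{\vartheta/2})\,\eta-O(1).
\end{equation}

By strong duality, there are $\alpha,\beta\ge0$ such that, for all $\bv\ge0$,
\[
\bv\cdot\bD_Q\ge\ell_1(r)+\alpha(\bv\cdot\bD_P-r)+\beta(\delta-\tfrac12\bv^{\mathsf T}\Gamma\bv).
\]
Without the quadratic constraint, the unique minimizer is $\bv_1=(r/D_{P,1},0,\dots,0)$. If $r>r_0$, this point is infeasible, so $\beta>0$. If $r=r_0$, the optimality conditions at $\bv_1$ with $\beta=0$ are strict in the coordinates $k\ne1$. We may then also take a small $\beta>0$, after adjusting $\alpha$. Substituting $\bv=\overline\bJ/\sqrt n$ and using~\eqref{eq:m1}, \eqref{eq:m3} and~\eqref{eq:m4}, we obtain in all cases
\begin{equation}\label{eq:m5}
\ell\ge\ell_1(r)\sqrt n+t_0\,\E\sqrt{\bJ\cdot\bV_Q}+\tfrac12\beta\eta\sqrt n-O(n^{1/4}).
\end{equation}

It suffices to consider sequences of codes with $\ell\le(\ell_1(r)+o(1))\sqrt n$. Pass to a subsequence along which $\overline\bJ/\sqrt n\to\overline\bv$ and $\bJ/\sqrt n$ converges in law to a random vector $\bv$. By~\eqref{eq:m3} and~\eqref{eq:m2}, almost surely $\bv\cdot\bD_P\ge r$ and $\bv\cdot\bD_Q\le\ell_1(r)$. If $r<r_0$, this forces $\bv=\bv_1$.

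If $r\ge r_0$, then $\eta\to0$ by~\eqref{eq:m5}. Consider the vector with entries $n^{-1/2}\sum_i(Q_k(Z_i)/Q_0(Z_i)-1)$. Under $\hQ$, it converges in law to $\Gamma\bv$ plus an independent $\mathcal N(0,\Gamma)$ vector. Under $\overline Q{}^\pn$, it converges to $\mathcal N(\Gamma\overline\bv,\Gamma)$. The two limits agree by Pinsker's inequality, and comparing characteristic functions gives $\Gamma\bv=\Gamma\overline\bv$ almost surely. Hence $\bv^{\mathsf T}\Gamma\bv=\overline\bv{}^{\mathsf T}\Gamma\overline\bv\le2\delta$.

In both cases $\bv$ is almost surely a minimizer. Fatou's lemma gives $\E\sqrt{\bJ\cdot\bV_Q}\ge(\sqrt{V(r)}-o(1))n^{1/4}$, and~\eqref{eq:m5} completes the proof.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lm:gauss}}\label{app:gauss}

Differentiation gives $0<g'\le\mu$, $0\le g''\le\mu^2$ and $|g'''|\le\mu^3$, which yields the properties of $T$. The mixture has density $\varphi e^g$, so $\calG=(1-p)T(0)+pT(\mu)$. The derivatives of $g$ in $p$ and $\mu$ have zero mean under the mixture, which gives the two partial derivatives. A law with mean $p\mu$ has divergence at least $p^2\mu^2/2$ from $\mathcal N(0,1)$. By Jensen's inequality $T(0)\le0$, and therefore
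\[
\tfrac12p^2\mu^2\le\calG\le p(T(\mu)-T(0))\le p\mu T'(\mu)\le p\mu^2 .
\]
This proves~\eqref{eq:G2}.

The summands of $U$ are independent and of size $O(n^{-1/2})$. At an innocent position, a summand has mean $0$ and variance $1/n$. At a pulse, it has mean $\sqrt{\chi/n}$. Following Lindeberg, replace the summands one at a time by normal variables with the same mean and with variance $1/n$. By Taylor's formula, each replacement changes $\E g(U)$ by $O(\mu^3n^{-3/2})$, plus $O(\mu^2/n)$ at a pulse. This is the first part of~\eqref{eq:lind}. The second follows from $\log\E_{Q_0^\pn}e^{\mu U}=\mu^2/2+O(\mu^3/\sqrt n)$.

\section{Proof of Lemma~\ref{lm:cramer}}\label{app:cramer}

Cram\'er's theorem~\cite[Chapter VIII]{Petrov} states that, for $0\le x=o(\sqrt j)$,
\[
\P(L_j>jD+x\sqrt{jV})=\bPhi(x)\exp\Big(\frac{x^3}{\sqrt j}\,\mathcal L\Big(\frac x{\sqrt j}\Big)\Big)\Big(1+O\Big(\frac{1+x}{\sqrt j}\Big)\Big),
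\]
where $\mathcal L$ is analytic near $0$ and $\mathcal L(0)=\gamma/\sqrt V$. For $u\ge0$, take $x=u+\gamma u^2/\sqrt{jV}$. Since $(\log\bPhi)'(x)=-x+O(1/(1+x))$,
\[
\log\bPhi(x)=\log\bPhi(u)-\frac{\gamma u^3}{\sqrt{jV}}+O\Big(\frac{1+u}{\sqrt j}\Big).
\]
The cubic terms cancel, and~\eqref{eq:c1} follows from $(1+u)\bPhi(u)=O(\varphi(u))$. For $u<0$, apply the same argument to $-L_j$. Strict and weak inequalities give the same estimate, because the approximation is continuous in $u$.

For $0\le y\le\log^2n$, \eqref{eq:c1} gives $\P(|L_j-q(j,u)|\le y)=O((1+y)\varphi(u)/\sqrt j)$. Integrating against $e^{-y}\,\mathrm{d}y$ proves~\eqref{eq:c2}, as larger $y$ contribute at most $e^{-\log^2n}$.

Finally, let $h$ be a large constant multiple of $\sqrt{\log n}$. Since $|L_j|=O(j)$,
\[
\E[L_j-q(j,u)]^+=\int_u^h\P(L_j>q(j,v))\,(\sqrt{jV}+2\gamma v)\,\mathrm{d}v+O(j\bPhi(h)).
\]
The integrand is $\sqrt{jV}\,\bPhi(v)(1+O(h/\sqrt j))$ by~\eqref{eq:c1}. The terms $j\bPhi(h)$ and $\sqrt j\,\psi(h)$ are at most $\psi(u)$ if the constant in $h$ is large. This proves~\eqref{eq:c3}.

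\section{Proof of Lemma~\ref{lm:slack}}\label{app:slack}

For a large constant $c_1$, take
\[
w'=\lfloor w-c_1\rfloor,\qquad1-p'=(1-c_0/w)(1-p),\qquad s'=s+c_1/\sqrt w,\qquad t'=t+c_1/\sqrt w .
\]
Then $m(\theta)$ and $\ell(\theta)$ change by $O(1)$, and $p'/p=1+O(1/w)$ with a constant independent of $c_1$.

Write $\epsilon(\theta)=(1-p)+p\bPhi(s)$. We have $\bPhi(s')=\bPhi(s)-(c_1+o(1))\varphi(s)/\sqrt w$. Also $\varphi(s)\ge c\bPhi(s)$, because $s$ is bounded below. This gives the bound on $\epsilon(\theta')$. By~\eqref{eq:G2}, lowering the weight multiplies $\calG$ by at most $1-cc_1/w$, while raising $p$ multiplies it by $1+O(1/w)$. Lastly, $\psi(t')\le(1-cc_1t/\sqrt w)\psi(t)$ and $t\ge A^{-1}\sqrt{\log n}$. All three bounds hold once $c_1$ is large enough.

\section{Proof of Lemma~\ref{lm:ppm}}\label{app:ppm}

Write $\mu=\mu_w$ and $R=(1-p)Q_0^\pn+pR_1$, where $R_1$ is the output law of a PPM word. Let $B_k$ be the average of $Q_1(Z_i)/Q_0(Z_i)-1$ over block $k$. Then $R_1/Q_0^\pn=\prod_{k=1}^w(1+B_k)$.

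Under $Q_0^\pn$, the variable $B_k$ has mean $0$ and variance $\chi/b$, and its third and fourth moments are $O(b^{-2})$. The inequality $(1+x)\log(1+x)\le x+\frac{x^2}2-\frac{x^3}6+\frac{x^4}3$ gives, as in~\cite{BG,TB},
\[
\D{R_1}{Q_0^\pn}\le\frac{w\chi}{2b}+O\Big(\frac w{b^2}\Big)=\frac{\mu^2}2+O\Big(\frac{\mu^2}w\Big).
\]
Since $\E_{R_1}U=\mu$, the log-sum inequality gives
\[
\D{R}{Q_0^\pn}-\E_Rg(U)\le p\,\E_{R_1}\log\frac{R_1/Q_0^\pn}{e^{\mu U-\mu^2/2}}=p\Big(\D{R_1}{Q_0^\pn}-\frac{\mu^2}2\Big).
\]
By Lemma~\ref{lm:gauss}, $\E_Rg(U)=\calG(\theta)+O(\mu^2/w)$ and $\mu^2\asymp\calG(\theta)$. This proves the first claim.

Now condition on a PPM word and on the outputs at its pulses. The $B_k$ remain independent, with $\E B_k=O(1/b)$ and $\E B_k^2=O(1/b)$. The pulse alone ensures $1+B_k\ge c/b$, and Hoeffding's inequality gives $\P(B_k<-\frac12)\le e^{-cb}$. Therefore
\[
\E\frac1{1+B_k}=1-\E B_k+\E\frac{B_k^2}{1+B_k}\le1+O(1/b).
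\]
As $\Lambda\ge p\prod_k(1+B_k)$ and $w/b=O(1)$, the second claim follows.

\end{document}
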